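# A polyhedral neighborhood complex and the complexity of semigroup generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scarf and Woods expressed the generating function of an affine semigroup as an alternating sum over the neighborhood complex of a lattice. We show that their formula holds over an explicit larger complex whose faces, in fixed rank r, are the integer points of polynomially many polytopes. This gives a short rational generating function in time L^(2^O(r)), where L is the input size. For n generators it lowers the Barvinok–Woods exponent from n^O(n) to 2^O(n). An exponent 2^o(n) is impossible unless NP has subexponential algorithms, even for computing the Frobenius number. The enlargement is needed: we disprove Lovász's conjecture on neighbors, using numerical semigroups with five generators.

## 1. Introduction

Write $\mathbb N=\{0,1,\dots\}$. Let $A\in\mathbb Z^{d\times n}$ have columns $a_1,\dots,a_n$ in an open half-space through the origin. Let $\Lambda=B\mathbb Z^r\subseteq\mathbb Z^n\cap\ker A$ be a lattice of rank $r\ge1$, and let $L$ be the total bit size of $A$ and $B$. Put
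$$f(z)=\sum_{b\in\mathbb Z^d}c_bz^b,$$
where $c_b$ is the number of classes modulo $\Lambda$ in $\{\xi\in\mathbb N^n:A\xi=b\}$. If $\Lambda=\mathbb Z^n\cap\ker A$, this is the generating function of the semigroup $A\mathbb N^n$.

Maxima and inequalities of vectors are coordinatewise, and $\prec$ is the lexicographic order. Write $\mu<_i\lambda$ if $\mu_i<\lambda_i$, or if $\mu_i=\lambda_i$ and $\mu\prec\lambda$. For a finite nonempty $s\subset\Lambda$, let $m_i(s)$ be its $<_i$-largest element, and put
$$I(s)=\{\mu\in\Lambda:\mu<_i m_i(s)\text{ for all }i\}.$$
The *neighborhood complex*, with lexicographic tie-breaking, is $S=\{s:I(s)=\emptyset\}$. A vector $h\ne0$ is a *neighbor* if $\{0,h\}\in S$.

### Previous results

The main theorem of Scarf and Woods [18] states that
$$f(z)=\frac{\sum_{s\in\Sigma/\Lambda}(-1)^{\dim s}z^{A\max s}}{\prod_{i=1}^n(1-z^{a_i})}\tag{1}$$
for $\Sigma=S$. The generic case follows from Bayer–Sturmfels [5] and Peeva–Sturmfels [14]. Even for fixed $n$, the sum can have exponentially many terms.

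Barvinok and Woods [4] showed that, for fixed $n$, one can compute the semigroup generating function in polynomial time in the form
$$\sum_i\alpha_i\frac{z^{p_i}}{\prod_j(1-z^{q_{ij}})},\qquad \alpha_i\in\mathbb Q,\quad q_{ij}\ne0.\tag{2}$$
They estimate both the degree of the polynomial bound and the number of binomials per denominator as $n^{O(n)}$ (see the discussion after their Theorem 1.5). I know of no later improvement. Their method builds on Kannan's algorithm for the Frobenius number [10] and loses the structure of the complex.

For unbounded $n$, the Frobenius problem is NP-hard [15] and in fact $\Sigma_2^p$-complete (Matsubara; see Rothvoss [16]). Those reductions use polynomially many generators.

Scarf and Woods [18, §2] suggest that a good description of $S$ might make (1) short. They cite **Lovász's conjecture** [12]: in fixed dimension, the neighbors are exactly the lattice points of polynomially many polytopes of dimension less than $r$. It holds for $r=2$ (Scarf [17]) and for $d=1$, $n=4$ (Shallcross [19]).

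### New results

For integers $x$, set $\rho(x)=0$ if $x\le0$, and $\rho(x)=2^e-1$ if $2^e\le x<2^{e+1}$. Apply $\rho$ coordinatewise to vectors. Call $\xi\in\mathbb N^n$ *reduced* if there is no $t\in\Lambda$ with $t\prec0$ and $t\le\rho(\xi)$. Define the *dyadic neighborhood complex*
$$\widehat S=\{s:\ \max s-\lambda\text{ is reduced for every }\lambda\in s\}.$$
For a complex $\Sigma$ and $u\in\mathbb Z^n$, write $\Sigma_u=\{s\in\Sigma:\max s\le u\}$.

**Theorem 1.** For every $\Lambda$ as above, $\widehat S$ is a $\Lambda$-invariant simplicial complex containing $S$. It is finite modulo $\Lambda$ and has dimension at most $2^r-1$. Moreover:

1. Each $\widehat S_u$ collapses onto $S_u$, and formula (1) holds with $\Sigma=\widehat S$.
2. For $k\ge1$, the $k$-faces modulo $\Lambda$ are in bijection with the integer points of $(kL)^{O(rk)}$ disjoint polytopes in $\mathbb R^{rk}$. The bijection is $(x^1,\dots,x^k)\mapsto s=\{0,Bx^1,\dots,Bx^k\}$, and $\max s$ is linear on each polytope.
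3. For $k=1$, one may instead use $L^{O(r)}$ polytopes of dimension less than $r$. Thus the statement of Lovász's conjecture holds for $\widehat S$.

**Theorem 2.**

1. One can compute $f$ in the form (2) in time $L^{2^{O(r)}}$, with at most $n+r(2^r-1)$ binomials per denominator. Here $n$ and $d$ need not be fixed.
2. The Frobenius number and the number of gaps of a numerical semigroup with $n$ generators can be computed in time $L^{2^{O(n)}}$.
3. Let $P\subset\mathbb R^m\times\mathbb R^r$ be a rational polytope given by inequalities of bit size $L$. The generating function of the projection of $P\cap\mathbb Z^{m+r}$ to $\mathbb Z^m$ can be computed in the form (2) in time $L^{m^22^{O(r)}}$, with at most $m+r2^r$ binomials per denominator.

**Theorem 3.** Consider three tasks for a numerical semigroup with $n$ generators: computing its Frobenius number, its number of gaps, or any expression (2) for $f$ with the binomials listed individually. The $\kappa$-clique problem reduces in polynomial time to at most two instances of any one of these tasks, with $n=O(\log\kappa)$. Consequently each task:

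1. is NP-hard already for $n=O(\log L)$;
2. has no $g(n)L^{O(1)}$-time algorithm with $g$ computable, unless FPT = W[1];
3. has no $L^{2^{o(n)}}$-time algorithm, unless every problem in NP is solvable in time $2^{N^{o(1)}}$ on inputs of length $N$.

So the order $2^{O(n)}$ of the exponent in Theorem 2 is conditionally optimal. We do not assume the Exponential Time Hypothesis, whose refutation has recently been claimed (see [6]). We claim no lower bound on the number of binomials.

**Theorem 4.** Lovász's conjecture is false for $d=1$, $n=5$. For every $m\ge4$ with $m\equiv1\pmod3$, there are coprime positive integers $a_1,\dots,a_5\le m^{O(1)}$ with the following property. The set of neighbors in $\mathbb Z^5\cap\ker A$ is not a union of fewer than $(m-1)/3$ sets of the form (convex set) ∩ (coset of a sublattice). This holds for every tie-breaking rule allowed in [18].

The construction of $\widehat S$ combines the dyadic subdivision of Hayes and Larman [8] with the classical parity argument behind the Doignon–Bell–Scarf theorem.

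## 2. Proof of Theorem 1

The function $\rho$ is nondecreasing, $\rho(0)=0$, and
$$\lfloor x/2\rfloor\le\rho(x)<x\qquad(x\ge1).\tag{3}$$
By monotonicity, if $\xi$ is reduced and $0\le\xi'\le\xi$, then $\xi'$ is reduced. So $\widehat S$ is closed under taking nonempty subsets. It is clearly $\Lambda$-invariant.

For $u\in\mathbb Z^n$ put
$$X_u=\{\lambda\in\Lambda:\lambda\le u\},\qquad R_u=\{\lambda\in X_u:u-\lambda\text{ is reduced}\}.$$
The half-space assumption makes $X_u$ finite.

**Lemma 5.** If $X_u\ne\emptyset$, then $1\le|R_u|\le2^r$.

*Proof.* Let $\lambda$ be the $\prec$-least element of $X_u$. If $t\in\Lambda$, $t\prec0$ and $t\le\rho(u-\lambda)$, then $\lambda+t$ is a smaller element of $X_u$. Hence $\lambda\in R_u$.

Now suppose that $\mu\prec\lambda$ lie in $R_u$ and are congruent modulo $2\Lambda$. Then $t=(\mu-\lambda)/2$ lies in $\Lambda$, $t\prec0$, and
$$t\le\lfloor(u-\lambda)/2\rfloor\le\rho(u-\lambda).$$
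This contradicts $\lambda\in R_u$. So $R_u$ injects into $\Lambda/2\Lambda$. ∎

Every $s\in\widehat S$ is contained in $R_{\max s}$, so $\dim\widehat S\le2^r-1$.

**Lemma 6.** Let $\Delta$ be the largest absolute value of an $r\times r$ minor of $B$. If $\{0,h\}\in\widehat S$, then $\|h\|_\infty<2n\Delta$. In particular, $\widehat S/\Lambda$ is finite.

*Proof.* By the standard conformal decomposition, $h=\sum_j\alpha_jg_j$ with at most $n$ terms. Here $\alpha_j\ge0$, and each $g_j$ is a nonzero vector of minimal support in $B\mathbb R^r$ whose nonzero entries agree in sign with $h$. By Cramer's rule we may take $g_j\in\Lambda$ with $\|g_j\|_\infty\le\Delta$.

Put $h^+=\max(0,h)$ and $h^-=h^+-h$. Both are reduced. If $\|h\|_\infty\ge2n\Delta$, then some $\alpha_j\ge2$. Hence $g_j\le\lfloor h^+/2\rfloor\le\rho(h^+)$ and $-g_j\le\rho(h^-)$. One of $\pm g_j$ is $\prec0$, a contradiction. ∎

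**Lemma 7.** Let $\lambda\in s\cup I(s)$. If $t\in\Lambda$, $t\prec0$ and $t\le\rho(\max s-\lambda)$, then $\lambda+t\in I(s)$.

*Proof.* Let $u=\max s$ and fix $i$. We have $\lambda\le_i m_i(s)$, so $\lambda_i\le u_i$. If $\lambda_i<u_i$, then $\lambda_i+t_i<u_i$ by (3). If $\lambda_i=u_i$, then $t_i\le0$ and $t\prec0$ give $\lambda+t<_i\lambda$. In both cases $\lambda+t<_i m_i(s)$. ∎

Taking $\lambda\in s$ shows that $S\subseteq\widehat S$.

### Part 1: the formula

For $s\notin S$, let $p$ be the $\prec$-least element of $I(s)$. Pair $s$ with the set obtained by adding or deleting $p$. Since $p<_i m_i(s)$ for every $i$, this preserves the tuple $m(s)=(m_1(s),\dots,m_n(s))$. It therefore preserves $\max s$, $I(s)$ and $p$, and is an involution.

By Lemma 7 and the minimality of $p$, the vector $\max s-p$ is reduced. So the involution preserves $\widehat S\setminus S$.

Let $C$ be either $\widehat S_u$ or the full simplex on $X_u$. We have partitioned $C\setminus S_u$ into pairs $(s,s\cup\{p\})$ with $p\notin s$. Remove the pairs in decreasing order of $m(s)$, using a linear extension of the product of the orders $<_i$. Among pairs with equal $m(s)$, remove larger sets first.

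When $s$ is reached, its only remaining proper superset is $s\cup\{p\}$. Indeed, any other superset lies outside $S$, and it either has a larger tuple or belongs to a larger pair with the same tuple. Each removal is thus an elementary collapse.

Both complexes therefore collapse onto $S_u$. Comparing Euler characteristics,
$$\sum_{s\in\widehat S_u}(-1)^{\dim s}=\begin{cases}1&X_u\ne\emptyset,\\0&X_u=\emptyset.\end{cases}\tag{4}$$

With $\Sigma=\widehat S$, the coefficient of $z^b$ on the right of (1) is the signed number of $\Lambda$-orbits of pairs $(s,u)$ with $s\in\widehat S_u$ and $Au=b$. Choose one $u$ in each class modulo $\Lambda$ and apply (4). The result is the number of classes $u+\Lambda$ with $Au=b$ that meet $\mathbb N^n$. This is $c_b$.

### Part 2: the polytopes

Each orbit of $k$-faces has a unique representative $\{Bx^0,\dots,Bx^k\}$ with
$$x^0=0,\qquad Bx^0\prec Bx^1\prec\dots\prec Bx^k.\tag{5}$$
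Let $J$ be least with $2^J\ge2n\Delta$. Then $J\le L^{O(1)}$. On $\mathbb R^{rk}$ consider the linear forms
$$\ell_{ijj'}=(Bx^j-Bx^{j'})_i.$$
By Lemma 6, at a face each form takes its value in one of the intervals
$$\{0\},\qquad \pm[2^e,2^{e+1}-1]\quad(0\le e<J).$$
A choice of one interval for each form defines a polyhedron, which is bounded because $B$ is injective. Call it a *cell* if it contains an integer point.

Distinct cells lie in distinct regions of the arrangement of hyperplanes
$$\ell_{ijj'}=\pm(2^e-\tfrac12),\qquad 0\le e\le J.\tag{6}$$
An arrangement of $H$ hyperplanes in $\mathbb R^D$ has at most $(H+1)^D$ regions. So there are $(kL)^{O(rk)}$ cells.

On a cell, the signs of all the forms are constant. Hence the truth of (5) is constant, and $\max s$ is an integer linear function. At integer points,
$$\rho(\max s-Bx^{j'})_i=\max_j\rho(\ell_{ijj'}),$$
which is also constant on the cell. So either all or none of the integer points of a cell are representatives of faces. Keep the cells of the first kind.

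### Part 3: the edges

Let $P$ be a retained cell for $k=1$, and let $h=Bx\succ0$ with $x\in P\cap\mathbb Z^r$. Suppose that $y\in\frac12P\cap\mathbb Z^r$. Then $g=By$ has the same sign pattern as $h$, and $|g_i|\le\rho(|h_i|)$ for all $i$. Hence $-g\prec0$ and $-g\le\rho(h^-)$, although $h^-$ is reduced.

So $\frac12P$ has no integer point. By the flatness theorem [11], it has width at most $r^{O(1)}$ in some nonzero integer direction. The integer points of $P$ therefore lie on $r^{O(1)}$ parallel hyperplanes. Replace $P$ by these sections. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

We use two known results about a rational polytope $P\subset\mathbb R^D$ of bit size $\sigma$.

* An integer point of $P$ can be found, or shown not to exist, in time $D^{O(D)}\sigma^{O(1)}$ [9].
* The generating function $\sum_{v\in P\cap\mathbb Z^D}x^v$ can be computed in the form (2), with at most $D$ binomials per denominator, in time $\sigma^{O(D^2)}$ [2, 3]. The same time bound holds for counting $P\cap\mathbb Z^D$.

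We also need to pass to $\sum_v z^{Mv}$ for an integer matrix $M$. We follow [4, §2] and track the dependence on $D$.

Choose an integer vector $w$ orthogonal to no denominator exponent. Replace each $x^v$ by $z^{Mv}e^{\tau\langle w,v\rangle}$, and take the constant term in $\tau$ of each fraction. If $M$ kills $l$ of the denominator exponents of a fraction, its pole in $\tau$ has order $l$. Expand its other factors by
$$\frac1{1-ye^{a\tau}}=\sum_{i\ge0}\frac{y^i(e^{a\tau}-1)^i}{(1-y)^{i+1}}.$$
Only choices of indices $i$ with sum at most $l$ contribute. Each fraction thus yields at most $2^D$ fractions, each with at most $D$ binomials and each computable in polynomial time.

**Part 1.** For each $k<2^r$, enumerate the regions of (6) by inserting hyperplanes one at a time and using linear programming. Find the cells, together with one integer point in each, and test whether that point represents a face. Testing whether a vector is reduced takes $n$ integer programs in $r$ variables, one for each possible position of the first nonzero coordinate of $t$.

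On each retained cell, $A\max s$ is linear. So we can compute $\sum z^{A\max s}$ over the cell as above, and then apply (1). There are $L^{2^{O(r)}}$ cells. Each has bit size $L^{O(r)}$ and lies in dimension at most $r(2^r-1)$. The stated bounds follow.

**Part 2.** Here $r=n-1$, and a basis $B$ is computable in polynomial time. By (1), the number of semigroup elements in $[0,X]$ is
$$\sum_{s\in\widehat S/\Lambda}(-1)^{\dim s}\,\#\{\xi\in\mathbb N^n:A(\max s+\xi)\le X\}.$$
Each retained cell contributes, with a sign, the number of integer points in a polytope in $\mathbb R^{rk+n}$. All gaps are smaller than $(\max_i a_i)^2$. So one evaluation gives the number of gaps, and binary search gives the largest gap.

**Part 3.** Assume $P\neq\emptyset$, and write $P=\{(y,x):Bx\le u(y)\}$ with $B$ integral and $u$ an integral affine map. Since $P$ is bounded, $Bx\le0$ implies $x=0$. So $\Lambda=B\mathbb Z^r$ has rank $r$ and every $X_u$ is finite, which is all that Lemma 5 needs. By that lemma, the indicator function of the projection is
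$$\sum_{k=1}^{2^r}(-1)^{k-1}\binom{|R_{u(y)}|}{k}.$$

The binomial coefficient counts integer tuples $(x^1,\dots,x^k)$ such that $Bx^1\prec\dots\prec Bx^k$ and every $u(y)-Bx^j$ is nonnegative and reduced. These conditions depend only on the dyadic intervals containing the coordinates of $u(y)-Bx^j$ and $Bx^j-Bx^{j'}$. When all $(y,x^j)\in P$, these coordinates are at most $2^{L^{O(1)}}$ in absolute value.

Subdivide $\mathbb R^{m+rk}$ into cells as before, and sum $z^y$ over the integer points of the retained cells. Since $m+rk\le m+r2^r$, the stated bounds follow. ∎

## 4. Proof of Theorem 3

Notation in this section is local. Take a graph on $\{1,\dots,\nu\}$ and an integer $\kappa$ with $2\le\kappa\le\nu$. Let $K=2^k$ satisfy $\kappa^2\le K<2\kappa^2$. All constants constructed below are computable in time polynomial in $\nu$.

### Step 1. From cliques to sums

This step is standard; compare [7, 1]. Use one *tag* coordinate for each $i\in\{1,\dots,\kappa\}$ and one for each pair $i<j$. Use one *check* coordinate for each ordered pair $(i,j)$ with $i\ne j$. List the following vectors, with all unspecified entries zero:

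* the zero vector;
* for each $i$ and each vertex $a$, the vector with $1$ at tag $i$ and $a$ at every check $(i,j)$;
* for each $i<j$ and each ordered pair $(a,b)$ of adjacent vertices, the vector with $1$ at tag $\{i,j\}$, $\nu-a$ at check $(i,j)$, and $\nu-b$ at check $(j,i)$.

The target has $1$ at every tag and $\nu$ at every check. It is a sum of $K$ listed vectors, with repetition allowed, exactly when there is a $\kappa$-clique.

Read the vectors as integers in base $K\nu+1$, so that no carries occur. Replace each listed number $e$ by $2e+1$, and the target $\sigma_0$ by $\sigma=2\sigma_0+K$. This gives odd numbers $e_1=1,e_2,\dots,e_E$. Let $P$ be the least power of two exceeding both $\sigma$ and $K\max e_i$. A clique exists if and only if some sum of $K$ of the $e_i$ is congruent to $\sigma$ modulo $P$.

### Step 2. Encoding the list

We adapt the continued-fraction encoding of Nguyen and Pak [13]. Set $U_0=0$ and $U_1=1$. For $1\le i<E$, choose an integer $c_i\in[2,P+1]$ such that
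$$U_{i+1}:=c_iU_i-U_{i-1}\equiv e_{i+1}\pmod P.$$
This is possible because $U_i$ is odd. Set $V_E=0$, $V_{E-1}=1$ and $V_{i-1}=c_iV_i-V_{i+1}$. Since $c_i\ge2$, the $U_i$ strictly increase and the $V_i$ strictly decrease.

The vectors $v_i=(U_i,V_i)$ satisfy $v_{i-1}+v_{i+1}=c_iv_i$. So each consecutive pair is a basis of the same lattice
$$\Gamma=\{(y,y')\in\mathbb Z^2:y'\equiv V_1y\pmod{V_0}\}.$$
The cones spanned by consecutive pairs cover the nonnegative quadrant. Hence every nonzero point of $\Gamma\cap\mathbb N^2$ dominates some $v_i$. As the $v_i$ are pairwise incomparable, they are exactly the minimal nonzero points.

Put $Y=\{U_1,\dots,U_E\}$ and $\psi(y)=V_1y\bmod V_0$. It follows that, for $y\in\mathbb N$,
$$y\notin Y\iff y=0\ \text{ or }\ \exists y'\,\bigl(1\le y'<y,\ \psi(y')\le\psi(y)\bigr).\tag{7}$$

Let $Q=PU_E+1$ and $p=Q^K$. Call an integer $t\in[0,p)$ a *certificate* if $t\equiv\sigma\pmod P$ and all $K$ of its base-$Q$ digits lie in $Y$. Since $Q\equiv1\pmod P$, a certificate exists if and only if a clique does.

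### Step 3. One equation in O(k) variables

**Claim.** One can compute $m=O(k)$, a positive vector $w\in\mathbb Z^m$ and an integer $W\ge1$ such that
$$\{x_1:x\in\mathbb N^m,\ w\cdot x=W\}=\{t\in\{0,\dots,p-1\}:t\text{ is not a certificate}\}.\tag{8}$$

*Proof.* Set $y_k=t$. For $l=k,\dots,1$ impose
$$y_l=y_l'+Q^{2^{l-1}}y_l'',\qquad 0\le y_l',y_l''<Q^{2^{l-1}},\qquad y_{l-1}\in\{y_l',y_l''\}.$$
The possible values of $y_0$ are exactly the $K$ digits of $t$.

A remainder modulo a constant can be expressed with two extra variables. Apply (7) to $y_0$, and add the alternative $t\not\equiv\sigma\pmod P$. This defines the right side of (8) by an existential AND/OR formula with $O(k)$ linear inequalities in $O(k)$ nonnegative integer variables. We may give all variables explicit upper bounds of polynomial bit size.

Give each subformula a $0/1$ variable $b$, and set the root variable to $1$. Replace an atom $\alpha\cdot x\le\beta$ by $\alpha\cdot x\le\beta+T(1-b)$, with $T$ large enough that this is vacuous for $b=0$. For AND impose $b\le b'$ and $b\le b''$. For OR impose $b\le b'+b''$.

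After adding slack variables, we have $O(k)$ equations $C_l\cdot x=d_l$ in $O(k)$ nonnegative variables, with $x_1=t$. Their solutions satisfy $\sum_jx_j\le H$ for a known $H\ge1$. Add one more variable and require $\sum_jx_j=H$.

Under this last condition, equation $l$ is equivalent to $g_l\cdot x=0$, where $g_l=HC_l-d_l\mathbf 1$. Take an integer $\eta>H\max_l\|g_l\|_\infty$ and put $g=\sum_l\eta^lg_l$. Since $|g_l\cdot x|<\eta$, all the equations hold if and only if $g\cdot x=0$.

Finally put
$$Z=(H+1)\|g\|_\infty+1,\qquad w=Z\mathbf 1+g,\qquad W=ZH.$$
If $\sum_jx_j>H$ then $w\cdot x>W$, and if $\sum_jx_j<H$ then $w\cdot x<W$. So on $\mathbb N^m$ the equation $w\cdot x=W$ is equivalent to the whole system. ∎

### Step 4. The semigroups

Put
$$R=(W+1)(W+p),\qquad D=3pW(W+1)R,\qquad M=D(W+p+1).$$
For $q\in\{W,W+1\}$, let $G_q$ be generated by the $m+3=O(\log\kappa)$ integers
$$pq,\quad (M+1)w_1+q,\quad (M+1)w_j\ \ (2\le j\le m),\quad M+1+D,\quad D+q.$$
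Note that $pq$ divides $D$ and $M$.

The least element of $G_q$ in a class modulo $pq$ does not use the first generator. It therefore has the form
$$(M+1)(w\cdot x+u)+D(u+v)+q(x_1+v),\qquad x\in\mathbb N^m,\ u,v\in\mathbb N.\tag{9}$$
Write the class as $y+qt$ with $0\le y<q$ and $0\le t<p$. The choice $(x,u,v)=(0,y,t)$ gives an element of this class that is less than $(M+1)(y+1)$. In particular $G_q$ meets every class, so it is a numerical semigroup. Let $\omega_q(y,t)$ be its least element in the class.

Every expression (9) in the class has $w\cdot x+u\equiv y\pmod q$. By the bound just given, the least one has
$$w\cdot x+u=y,\qquad x_1+v\equiv t\pmod p.\tag{10}$$
Conversely, (10) puts (9) in the class. Let $c(y,t)$ be the minimum of $u+v$ subject to (10). It does not depend on $q$. A minimizer has $v<p$ and $x_1\le W$, so
$$0\le\omega_q(y,t)-(M+1)y-Dc(y,t)\le R.\tag{11}$$
By (8), $c(W,t)>0$ if and only if $t$ is a certificate.

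*The Frobenius number.* For $G_{W+1}$ it equals $\max\omega_{W+1}-p(W+1)$. For $y<W$ we have $\omega_{W+1}(y,t)<(M+1)W$. Since $R<D$, (11) shows that a clique exists if and only if $\max\omega_{W+1}\ge(M+1)W+D$.

*The number of gaps.* Put $\Omega_q=\sum_{y,t}\omega_q(y,t)$. Counting class by class, $G_q$ has $\Omega_q/(pq)-(pq-1)/2$ gaps. So the two gap counts determine $\Omega_W$ and $\Omega_{W+1}$. By (11),
$$\Bigl|\Omega_{W+1}-\Omega_W-p(M+1)W-D\sum_tc(W,t)\Bigr|\le p(W+1)R\le D/3.$$
Rounding recovers $\sum_tc(W,t)$, which is positive exactly when there is a clique.

*The generating function.* The number of gaps is the value at $z=1$ of the polynomial $(1-z)^{-1}-f(z)$. Given an expression (2), substitute $z=e^\tau$ and add the constant terms of the fractions. A fraction with $j$ binomials requires multiplying $j+1$ power series truncated at order $j$. This takes time polynomial in the length of the expression, even when $j$ is unbounded.

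### Consequences

Clique is NP-complete, and it is W[1]-complete with parameter $\kappa$ [7]. Our instances have $\kappa\le L\le\nu^{O(1)}$ and $n=O(\log\kappa)$. This gives statements 1 and 2. An algorithm with running time $L^{2^{o(n)}}$ would solve Clique in time $2^{\nu^{o(1)}}$, which gives statement 3. ∎

## 5. Proof of Theorem 4

We use only two facts, both valid for every tie-breaking rule in [18].

* If $0$ and $h$ are the only lattice points $\le\max(0,h)$, then $h$ is a neighbor.
* If some lattice point is strictly below $\max(0,h)$ in every coordinate, then $h$ is not a neighbor.

### A rational model

Put $M=m^2$, $\varepsilon=m^{-5}$ and $\theta=1/m+\varepsilon$. On $\mathbb R^4$, with coordinates $(x,y,v,w)$, let $X=y-\theta x$ and $Y=x+\varepsilon y$. Let $B_0$ be the $5\times4$ matrix whose rows are the forms
$$\pm X-\tfrac v3-Mw,\qquad \pm Y+\tfrac w3+Mv,\qquad w-v.$$
It has rank $4$. The sum of the first four rows and $2(M-\frac13)$ times the last is zero. So its left kernel is spanned by a positive vector, and all its maximal minors are nonzero.

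For integers $0\le t<M$, put $h_t=(t,0,1,1)$. The polytope $K_t=\{p:B_0p\le\max(0,B_0h_t)\}$ is given by
$$|X|\le\tfrac v3+Mw,\qquad |Y-t|\le\tfrac{1-w}3+M(1-v),\qquad w\le v.\tag{12}$$
Let $\|\alpha\|$ denote the distance from $\alpha\in\mathbb R$ to $\mathbb Z$.

**Lemma 8.** If $\|t/m\|>1/3$, then $K_t\cap\mathbb Z^4=\{0,h_t\}$. Otherwise some integer point satisfies (12) strictly.

*Proof.* Take an integer solution of (12). If $w\le-1$, the first inequality gives $v\ge3M|w|$, which makes the right side of the second negative. So $0\le w\le v$, and the second inequality then gives $v\le1$. There are three cases.

*Case $(v,w)=(0,0)$.* Then $y=\theta x$ and $|x|\le|Y|\le2M$. The integer $my-x=m\varepsilon x$ has absolute value less than $1$. So $x=y=0$.

*Case $(v,w)=(1,1)$.* Then $Y=t$. The identity $(1+\theta\varepsilon)y=X+\theta Y$ gives $|y|\le2M$. The integer $t-x=\varepsilon y$ has absolute value less than $1$. So the point is $h_t$.

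*Case $(v,w)=(1,0)$.* Then $|X|\le\frac13$ and $|Y-t|\le\frac13$. The same identity gives $|y|\le M$. So $|\varepsilon y|<\frac13$ and $x=t$. Such a point therefore exists exactly when $\|\theta t\|\le\frac13$, and it satisfies (12) strictly if $\|\theta t\|<\frac13$.

Finally, $|\theta t-t/m|<m^{-3}<1/(3m)$. Since $3\nmid m$, the number $\|t/m\|$ differs from $\frac13$ by at least $1/(3m)$. So $\|\theta t\|$ and $\|t/m\|$ lie strictly on the same side of $\frac13$. ∎

### Passing to a numerical semigroup

We use a standard perturbation. The matrix $B_1=3m^5B_0$ is integral, with entries of size $m^{O(1)}$. Let $\delta$ be the absolute determinant of its top $4\times4$ block. By Hermite normal form, there is a unimodular $U$ such that the top block of $B_1U$ is lower triangular. Both $U$ and $U^{-1}$ have entries of size $m^{O(1)}$.

Let $E$ be the $5\times4$ matrix with $E_{i+1,i}=1$ and all other entries zero. For a positive multiple $N$ of $\delta$, put
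$$B=NB_1+EU^{-1}.$$
The top maximal minor of $BU$ is $\pm N^4\delta$, and the bottom one is congruent to $1$ modulo $N$. These two minors are coprime. Hence $B\mathbb Z^4$ is the full integer kernel of the primitive row vector $A$ of signed maximal minors of $B$.

Take $N\ge m^C$ for a large absolute constant $C$. The maximal minors of $B/N$ are then within $\frac12$ of those of $B_1$, which are nonzero integers. So $A$ is positive, after an overall change of sign if necessary. By Cramer's rule, the simplices $K_t$ and $\{p:Bp\le\max(0,Bh_t)\}$ all lie in a cube about the origin of side $m^{O(1)}$, independent of $N$.

Increase $C$ so that $\|(B/N-B_1)p\|_\infty<\frac12$ on this cube. For an integer point $p$ of the cube, the coordinates of $B_1p-\max(0,B_1h_t)$ are integers. They change by less than $1$ when $B_1$ is replaced by $B/N$, so the nonzero ones keep their signs. Thus Lemma 8 also holds for the simplices defined by $B$.

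We can choose $N=m^{O(1)}$, and then $a_i\le m^{O(1)}$. For $0\le t<m^2$,
$$Bh_t\text{ is a neighbor}\iff\|t/m\|>\tfrac13.$$

### Counting the pieces

Let $T$ be the set of these $t$. It has $m(m-1)/3$ elements.

An arithmetic progression in $T$ has at most $m$ terms. If $m$ divides its difference, this holds because $T\subset[0,m^2)$. Otherwise, along $m$ consecutive terms the values $t/m$ fill a coset of a nontrivial finite subgroup of $\mathbb R/\mathbb Z$. Such a coset has gaps of length at most $\frac12$, so it meets the arc $\{\|\alpha\|\le\frac13\}$. That is impossible inside $T$.

A set of the form (convex set) ∩ (coset of a sublattice) meets $\{Bh_t:0\le t<m^2\}$ in an arithmetic progression. Any representation of the neighbors as a union of such sets therefore has at least $|T|/m=(m-1)/3$ members. The input size is $O(\log m)$, so this number is exponential in the input size. ∎

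The counterexample has rank four. The case of rank three with $d\ge2$ is not settled here.
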